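\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qtbar}{\overline{\QQ(t)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Powers of abelian varieties and gonality]{Powers of abelian varieties isogenous to the Jacobian of a curve of given gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

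\begin{abstract}
Let $A$ be a complex abelian variety whose Kodaira--Spencer map over $\Qbar$ is invertible in some direction. We prove that if $A^n$ is isogenous to the Jacobian of a curve of gonality $k$, then $n\leq 4(k-1)$. The bound depends neither on the dimension of $A$ nor on the degree of the isogeny, and its order of growth is optimal. It follows from a bound on the multiplicities of the singular values of a Kodaira--Spencer class with respect to the Hodge metric.
\end{abstract}

\maketitle

\section{Introduction}

Which powers of a given abelian variety are isogenous to a Jacobian? For a very general principally polarized abelian variety of dimension at least four, the answer is none, by de Gaay Fortman and Schreieder \cite{dGFSc}. De Gaay Fortman and Shankar \cite{dGFSh} obtained the same answer for certain abelian varieties over $\Qtbar$, namely the generic fibers over Shimura curves of Mumford type in dimension at least $16$. They also constructed Hodge generic examples for any bounded range of exponents. In such questions the difficulty is to control all exponents at once. The same difficulty appears in the question of Ekedahl and Serre \cite{ES} whether curves with completely decomposable Jacobian have bounded genus.

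For an abelian variety that moves along a Shimura curve, a bound on the exponent is an instance of the Coleman--Oort conjecture. Such bounds were obtained by Lu and Zuo \cite{LZ17, LZ19}, and a recent preprint of Chen \cite{Chen} proves the conjecture in genus at least $1000$. These arguments compare degrees of line bundles on the base curve, and use that this curve is uniformized by the period map. They do not apply to an arbitrary curve in the moduli space of abelian varieties.

In this paper we bound the exponent without assuming that the family is special. We call a complex abelian variety \emph{nondegenerate} if, after spreading it out over $\Qbar$, its Kodaira--Spencer map is invertible in some direction (Definition \ref{def:nondeg}). Examples are elliptic curves with transcendental $j$-invariant, generic fibers of families with a totally degenerate fiber, and the abelian varieties of Mumford type in \cite{dGFSh}; see Proposition \ref{prop:examples}. Our first main result is the following.

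\begin{theorem}\label{thm:power}
Let $A\neq 0$ be a nondegenerate complex abelian variety, and let $X$ be a smooth projective curve of gonality $k$. If $JX$ is isogenous to $A^n$, then
\[
n\leq 4(k-1).
\]
More generally, if $JX$ is isogenous to $A^n\times B$ for an arbitrary abelian variety $B$, then $n\leq 4(k-1)+2\dim B$.
\end{theorem}

The dimension of $A$ does not appear in the bound. For instance, no power $A^n$ with $n\geq 5$ is isogenous to the Jacobian of a smooth hyperelliptic curve. Some dependence on the curve is necessary, and linear dependence on $k$ is the correct one: there are examples with $n\geq k-1$ and $n$ arbitrarily large (Proposition \ref{prop:linear}). For abelian varieties with real multiplication, nondegeneracy only means not being defined over $\Qbar$, so we obtain a rigidity statement.

\begin{corollary}\label{cor:RM}
Let $A$ be a complex abelian variety such that $\End(A)\otimes\QQ$ contains a totally real field of degree $\dim A$. If $A^n$ is isogenous to the Jacobian of a curve of gonality $k$ and $n>4(k-1)$, then $A$ is defined over $\Qbar$.
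\end{corollary}

Our second main result allows several factors with unrelated exponents, as in the question of Ekedahl and Serre.

\begin{theorem}\label{thm:product}
Let $A_1,\dotsc,A_m$ be nondegenerate complex abelian varieties, and put $r=\sum_i\dim A_i$. Let $X$ be a smooth projective curve of genus $g$ and gonality $k$ such that $JX$ is isogenous to $A_1^{n_1}\times\dots\times A_m^{n_m}$ for some $n_i\geq 1$. Then
\[
g\leq 2(3^r-1)(k-1).
\]
\end{theorem}

Thus, if the Jacobian of a curve of genus $g\geq 1$ is isogenous to a product of elliptic curves with transcendental $j$-invariants, these fall into at least $\log_3(1+g/(2k-2))$ isogeny classes.

These results fall short of a bound for $n$ in terms of $A$ alone. They show that for nondegenerate $A$ of dimension $d$, a curve with Jacobian isogenous to a power of $A$ has gonality at least $1+g/4d$, and they leave open the case of such curves. They also give no information on abelian varieties defined over $\Qbar$.

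\subsection{Outline of proof}
We spread out the isogeny and work with one tangent vector at one point of the base. The Kodaira--Spencer map followed by complex conjugation is an antilinear operator $T$ on $H^0(X,K_X)$. It commutes with the endomorphisms of $JX$, so a factor $A^n$ produces an eigenvalue of multiplicity at least $n$.

Let $x$ be a rational function of degree $k$ on $X$. If the smallest singular value of $T$ is nonzero and has multiplicity greater than $4(k-1)$, a dimension count produces an eigenvector $\omega$ and a second holomorphic form $\eta$ to which we can apply the identity $(x\omega)\cdot\eta=\omega\cdot(x\eta)$. This forces $\eta=\bar x\omega$, which is absurd.

Quadrics of this kind, attached to a pencil, were used by Colombo, Frediani and Ghigi \cite{CFG} to study totally geodesic subvarieties through the second fundamental form. We use only the first derivative of the period map, together with the fact that the Hodge metric is an integral over the curve. The argument was suggested by the known fact that a hyponormal operator which is complex symmetric, in the sense of \cite{GP}, is normal. No operator theory is needed below.

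\section{Notation and conventions}\label{sec:notation}

We fix an embedding $\Qbar\subset\CC$. The curve $X$ is always smooth, projective and connected over $\CC$. Its \emph{gonality} is the least degree of a nonconstant rational function on it. For square integrable $(1,0)$-forms on $X$, not necessarily holomorphic, we put
\[
(\omega,\eta)=i\int_X\omega\wedge\bar\eta,\qquad \|\omega\|^2=(\omega,\omega).
\]

A \emph{model} of a complex abelian variety $A$ consists of a smooth irreducible variety $S$ over $\Qbar$, a polarized abelian scheme $\mathcal A\to S$, a point $b\in S(\CC)$ lying over the generic point of $S$, and an isomorphism $\mathcal A_b\simeq A$. Any finite collection of complex curves, abelian varieties and morphisms between them spreads out over a common pair $(S,b)$. We always choose models over which all endomorphisms of $A$ extend.

For $A\neq 0$, we let $\nu(A)$ be the least real dimension of a nonzero module over the semisimple algebra $\End(A)\otimes\RR$. Left and right modules give the same number. By Morita equivalence,
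\begin{equation}\label{eq:nu}
\nu(A^n)=n\cdot\nu(A)\geq n.
\end{equation}

\section{Nondegenerate abelian varieties}

In this section we define nondegeneracy and give criteria for it. Let $(\mathcal A\to S,b)$ be a model of $A$. For a tangent vector $v$ at a point $c\in S(\CC)$, the Gauss--Manin connection induces the Kodaira--Spencer map
\[
\theta_v\colon H^{1,0}(\mathcal A_c)\longrightarrow H^1(\mathcal A_c,\CC)/H^{1,0}(\mathcal A_c)=H^{0,1}(\mathcal A_c).
\]

\begin{definition}\label{def:nondeg}
The abelian variety $A$ is \emph{nondegenerate} if $\theta_v$ is an isomorphism for some $v\in T_bS$.
\end{definition}

\begin{lemma}\label{lem:basic}
Nondegeneracy is independent of the model and invariant under isogeny. It holds as soon as $\theta_v$ is an isomorphism for one tangent vector $v$ at any point of $S(\CC)$. A finite product of nondegenerate abelian varieties is nondegenerate.
\end{lemma}

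\begin{proof}
Any two models are dominated by a third. A dominant morphism of smooth varieties over $\Qbar$ is smooth at the generic point, hence surjective on tangent spaces at any complex point above it. As $\theta$ commutes with base change and with homomorphisms of abelian schemes, the first assertion follows.

The Gauss--Manin connection and the Hodge filtration are defined over $\Qbar$. Hence the vectors $v$ with $\theta_v$ invertible form a Zariski open subset of the tangent bundle of $S$, defined over $\Qbar$. If it is nonempty, its image in $S$ contains the generic point, so it meets $T_bS$ in a dense open subset. This proves the second assertion. For the third, spread out all factors over the same base and intersect these dense open subsets.
\end{proof}

\begin{proposition}\label{prop:examples}
A complex abelian variety $A$ of dimension $d$ is nondegenerate in each of the following cases.
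\begin{enumerate}
\item\label{it:RM} The algebra $\End(A)\otimes\QQ$ contains a totally real field $F$ of degree $d$, and $A$ is not defined over $\Qbar$.
\item\label{it:toric} There is a model of $A$ over a curve, with purely toric reduction at a point of the smooth compactification of this curve.
\item\label{it:Mumford} There is a model $f\colon\mathcal A\to S$ of $A$ over a proper curve of genus at least two, with $\deg f_*\Omega_{\mathcal A/S}=(d/2)\deg\Omega_S$.
\end{enumerate}
\end{proposition}

Case \eqref{it:Mumford} includes the generic fibers over Shimura curves of Mumford type.

\begin{proof}
Consider case \eqref{it:RM}, and choose a model. The complex variation of Hodge structure on $H^1$ is a direct sum of rank two variations $H_\sigma$, indexed by the embeddings $\sigma\colon F\to\RR$. Accordingly, $\theta$ is a direct sum of maps $\theta_\sigma\colon H_\sigma^{1,0}\to H_\sigma^{0,1}\otimes\Omega_S$, where $H_\sigma^{1,0}$ and $H_\sigma^{0,1}$ are line bundles. By Lemma \ref{lem:basic}, it suffices to show that no $\theta_\sigma$ vanishes identically.

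Suppose that $\theta_\sigma=0$. Then $H_\sigma^{1,0}$ and its complex conjugate are flat, so the monodromy of $H_\sigma$ is abelian. The monodromy group $\Gamma$ of the family lies in $\GL_2(F)$ and acts on $H_\sigma$ through the injective map induced by $\sigma$. Hence $\Gamma$ is abelian. The identity component of its Zariski closure is semisimple \cite[Corollaire 4.2.9]{Del}, so $\Gamma$ is finite. By the theorem of the fixed part \cite[Corollaire 4.1.2]{Del}, the moduli map of $\mathcal A\to S$ is constant. This map is defined over $\Qbar$, so $A$ is defined over $\Qbar$, a contradiction.

In case \eqref{it:toric}, let $t$ be a local coordinate at the given point. In a suitable basis, the period matrix has the form $\tau(t)=\frac{\log t}{2\pi i}N+h(t)$, with $h$ holomorphic at $t=0$. The monodromy pairing $N$ is positive definite because the reduction is purely toric. Thus $t\,\tau'(t)$ tends to $N/2\pi i$, and $\tau'(t)$ is invertible for small $t\neq 0$. The matrix $\tau'(t)$ represents $\theta_{\partial/\partial t}$, so Lemma \ref{lem:basic} applies.

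In case \eqref{it:Mumford}, the family attains the Arakelov bound, so its Higgs field $H^{1,0}\to H^{0,1}\otimes\Omega_S$ is an isomorphism \cite[Section 1]{VZ}.
\end{proof}

\section{Singular values of Kodaira--Spencer classes}

The goal of this section is to prove Theorem \ref{thm:mult}, which concerns a single first order deformation of a single curve.

\subsection{The operator attached to a deformation}
Let $X$ be a curve of genus $g\geq 1$ and put $V=H^0(X,K_X)$. Let $\xi\in H^1(X,T_X)$. Cup product with $\xi$ gives a linear map $\theta\colon V\to H^1(X,\mathcal O_X)=\overline V$. Define an antilinear operator $T$ and a bilinear form $Q$ on $V$ by
\begin{equation}\label{eq:TQ}
T\eta=\overline{\theta\eta},\qquad Q(\omega,\eta)=(\omega,T\eta).
\end{equation}

\begin{lemma}\label{lem:hankel}
The number $Q(\omega,\eta)$ depends only on the quadratic differential $\omega\eta\in H^0(X,K_X^{2})$.
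\end{lemma}

\begin{proof}
Represent $\xi$ by a smooth $(0,1)$-form $\mu$ with values in $T_X$. Then $\theta\eta$ differs from the contraction $\mu\cdot\eta$ by a $\bar\partial$-exact form. By Stokes' theorem, $Q(\omega,\eta)=i\int_X\omega\wedge(\mu\cdot\eta)$. If locally $\omega=a\,dz$, $\eta=a'\,dz$ and $\mu=m\,d\bar z\otimes\partial_z$, the integrand is $maa'\,dz\wedge d\bar z$.
\end{proof}

In particular $Q$ is symmetric. Hence $T$, viewed as a real linear operator, is self-adjoint for the real part of the Hodge metric. For $s\in\RR$ and for $s\geq 0$ respectively, put
\[
W_s=\Ker(T-s),\qquad V_s=\Ker(T^2-s^2).
\]
The space $V$ is the direct sum of the real subspaces $W_s$, and $iW_s=W_{-s}$ because $T$ is antilinear. Therefore
\begin{equation}\label{eq:realform}
V_s=W_s\oplus iW_s\quad\text{and}\quad \dim_\RR W_s=\dim_\CC V_s\qquad (s>0).
\end{equation}
The symmetry of $Q$ also gives $(T^2\omega,\eta)=(T\eta,T\omega)$, so the complex linear operator $T^2$ is hermitian. Thus $V=\bigoplus_{s\geq 0}V_s$ is an orthogonal decomposition into complex subspaces stable under $T$, and $\|T\omega\|=s\|\omega\|$ for $\omega\in V_s$. The numbers $s\geq0$ with $V_s\neq 0$ are the \emph{singular values} of $\xi$. We write
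\[
V_{<s}=\bigoplus_{0\leq s'<s}V_{s'},\qquad V_{\geq s}=\bigoplus_{s'\geq s}V_{s'}.
\]

\subsection{The multiplicity bound}

\begin{theorem}\label{thm:mult}
Let $X$ be a curve of genus $g\geq1$ and gonality $k$, and let $\xi\in H^1(X,T_X)$. For every $s>0$, we have
\[
\dim_\CC V_s\leq 4(k-1)+2\dim_\CC V_{<s}.
\]
\end{theorem}

\begin{proof}
Let $x$ be a rational function of degree $k$ on $X$, with divisor of poles $D$. Put $V'=H^0(X,K_X(-D))\subset V$, so that $xV'\subset V$. As $h^0(D)\geq 2$, Riemann--Roch gives
\[
\dim_\CC V'=h^0(D)-k+g-1\geq g-(k-1).
\]
So $V'$ has real codimension at most $2(k-1)$ in $V$.

Assume for a contradiction that the inequality fails. By \eqref{eq:realform}, this means that $\dim_\RR W_s>4(k-1)+2\dim_\CC V_{<s}$. We impose three conditions on an element $\omega\in W_s$, one after the other.
\begin{enumerate}
\item The form $\omega$ lies in $V'$. This amounts to at most $2(k-1)$ real linear equations, and ensures that $x\omega\in V$.
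\item The form $x\omega$ lies in $V_{\geq s}$. This amounts to at most $2\dim_\CC V_{<s}$ real linear equations. Since $T$ is bijective on $V_{\geq s}$, there is then a unique $\eta\in V_{\geq s}$ with $T\eta=s\,x\omega$, and $\eta$ is a real linear function of $\omega$.
\item The form $\eta$ lies in $V'$. This amounts to at most $2(k-1)$ real linear equations, and ensures that $x\eta\in V$.
\end{enumerate}
By our assumption, some $\omega\neq 0$ satisfies all three conditions. As $\eta\in V_{\geq s}$, we have $s\|\eta\|\leq\|T\eta\|$, that is,
\begin{equation}\label{eq:norm}
\|\eta\|\leq\|x\omega\|.
\end{equation}

The four forms $\omega,\eta,x\omega,x\eta$ are holomorphic, and $(x\omega)\eta=(x\eta)\omega$. Lemma \ref{lem:hankel} and the equations $T\eta=s\,x\omega$ and $T\omega=s\omega$ give
\begin{equation}\label{eq:key}
s\|x\omega\|^2=Q(x\omega,\eta)=Q(x\eta,\omega)=s\,(x\eta,\omega).
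\end{equation}
Now consider the $(1,0)$-form $\bar x\omega$, defined away from the support of $D$. It has the same pointwise absolute value as $x\omega$. It is therefore square integrable, with $\|\bar x\omega\|=\|x\omega\|$. Moreover, by \eqref{eq:key},
\[
(\eta,\bar x\omega)=i\int_X x\,\eta\wedge\bar\omega=(x\eta,\omega)=\|x\omega\|^2 .
\]
Together with \eqref{eq:norm}, this yields
\[
\|\eta-\bar x\omega\|^2=\|\eta\|^2-2\|x\omega\|^2+\|x\omega\|^2\leq 0.
\]
Hence $\eta=\bar x\omega$ away from the support of $D$. On the open set where $x$ is finite and $\omega$ does not vanish, both $x$ and $\bar x=\eta/\omega$ are then holomorphic. So $x$ is constant, a contradiction.
\end{proof}

\begin{corollary}\label{cor:count}
Assume that $\theta$ is an isomorphism and that $\xi$ has at most $r$ distinct singular values. Then $g\leq 2(3^r-1)(k-1)$.
\end{corollary}

\begin{proof}
Let $0<s_1<\dots<s_l$ be the singular values, so $l\leq r$. Put $g_0=0$ and $g_j=\sum_{i\leq j}\dim_\CC V_{s_i}$. Theorem \ref{thm:mult} gives $g_j\leq 3g_{j-1}+4(k-1)$. By induction, $g_j\leq 2(3^j-1)(k-1)$. Finally, $g=g_l$.
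\end{proof}

\section{Powers of abelian varieties in Jacobians}

In this section we prove the results stated in the introduction. In view of \eqref{eq:nu}, Theorem \ref{thm:power} follows from the next theorem, which takes all endomorphisms of $A$ into account.

\begin{theorem}\label{thm:endo}
Let $A\neq0$ be a nondegenerate complex abelian variety, $B$ any complex abelian variety, and $n\geq 1$. If $A^n\times B$ is isogenous to the Jacobian of a curve $X$ of gonality $k$, then
\[
n\cdot\nu(A)\leq 4(k-1)+2\dim B.
\]
\end{theorem}

\begin{proof}
Spread out $X$, $A$, $B$, the endomorphisms of $A$ and the isogeny over a common pair $(S,b)$. By Lemma \ref{lem:basic}, there is $v\in T_bS$ for which the Kodaira--Spencer map of $A$ is an isomorphism. Let $\xi\in H^1(X,T_X)$ be the Kodaira--Spencer class of the family of curves in the direction $v$. By Griffiths' description of the derivative of the period map \cite[Theorem 10.4]{Voi}, cup product with $\xi$ is the map $\theta_v$ for the family of Jacobians. Let $T$ be the operator \eqref{eq:TQ} attached to $\xi$.

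A homomorphism of abelian schemes induces a flat map on first cohomology which preserves the Hodge decomposition and the real structure. Such a map commutes with $\theta_v$ and with complex conjugation. It follows that the decomposition
\[
V=V^A\oplus V^B,\qquad V^A=H^{1,0}(A^n),\quad V^B=H^{1,0}(B),
\]
given by the isogeny is stable under $T$, and that $T|_{V^A}$ commutes with $\End(A^n)\otimes\RR$. By the choice of $v$, the operator $T|_{V^A}$ is invertible.

Let $s>0$ be the smallest number with $V_s\cap V^A\neq 0$. Since $V^A$ is a complex subspace stable under $T$, the real space $W_s\cap V^A$ is nonzero. It is a module over $\End(A^n)\otimes\RR$, so \eqref{eq:nu} and \eqref{eq:realform} give
\[
\dim_\CC V_s\geq\dim_\RR(W_s\cap V^A)\geq n\cdot\nu(A).
\]
Each eigenspace of $T^2$ is the direct sum of its intersections with $V^A$ and $V^B$. By minimality of $s$, we have $V_{<s}\subset V^B$, hence $\dim_\CC V_{<s}\leq\dim B$. We conclude by Theorem \ref{thm:mult}.
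\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RM}]
If $A$ is not defined over $\Qbar$, it is nondegenerate by Proposition \ref{prop:examples}\eqref{it:RM}. Theorem \ref{thm:power} then gives $n\leq4(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We may assume $g\geq1$. Spread out all the data as in the proof of Theorem \ref{thm:endo}. By Lemma \ref{lem:basic}, we can choose $v$ so that the Kodaira--Spencer map of every $A_i$ is an isomorphism. Then $T$ is invertible. It preserves each summand $V^i=H^{1,0}(A_i^{n_i})$ of $V$, and commutes with the action of the matrix algebra $\mathrm M_{n_i}(\RR)$ on it. Consequently, for $s>0$, the number
\[
\dim_\CC(V_s\cap V^i)=\dim_\RR(W_s\cap V^i)
\]
is a multiple of $n_i$. As $\dim_\CC V^i=n_i\dim A_i$, at most $\dim A_i$ distinct singular values occur on $V^i$. So $\xi$ has at most $r$ distinct singular values, and Corollary \ref{cor:count} applies.
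\end{proof}

\begin{remark}
For a Shimura curve generically contained in the Torelli locus, the Kodaira--Spencer map has exactly one nonzero singular value, and its kernel is the unitary part of the Hodge bundle; see \cite[Section 2.1]{Chen}. If that part has rank $u$, Theorem \ref{thm:mult} gives $g\leq 4(k-1)+3u$, where $k$ is the gonality of the general fiber. This inequality holds in every genus.
\end{remark}

\section{Optimality of the bounds}

In this section we show that the order of growth in Theorem \ref{thm:power}, and the constant $4$ in Theorems \ref{thm:mult} and \ref{thm:endo}, cannot be improved. Both examples are standard constructions of curves with automorphisms. Throughout, $t\in\CC$ is transcendental.

\begin{proposition}\label{prop:linear}
Let $q=2^e$ with $e\geq 2$. There are a nondegenerate abelian variety $A$ of dimension $q/2-1$ over $\Qtbar$ and a curve $X$ of gonality at most $q$, such that $JX$ is isogenous to $A^{q-1}$.
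\end{proposition}

\begin{proof}
Let $\mu_{q-1}\subset\CC^*$ be the group of $(q-1)$-th roots of unity, and fix a group isomorphism $\iota\colon\mu_{q-1}\to\FF_q^*$. Let $X\to\PP^1$ be the Galois cover with group $(\FF_q,+)$ which is branched at $\zeta$ and $\zeta t$ for each $\zeta\in\mu_{q-1}$, with local monodromy $\iota(\zeta)$ at both points. These local monodromies sum to zero and generate $\FF_q$. So the cover exists and is connected, and $X$ has gonality at most $q$.

Decomposing $H^1(X,\QQ)$ under $\FF_q$ shows that $JX$ is isogenous to the product of the Jacobians of the curves
\[
C_\chi\colon\quad y^2=\prod_{\chi(\iota(\zeta))=-1}(x-\zeta)(x-\zeta t),
\]
where $\chi$ ranges over the $q-1$ nontrivial characters $\FF_q\to\{\pm1\}$. Each $C_\chi$ has $q$ branch points, hence genus $q/2-1$. The group $\FF_q^*$ permutes the nontrivial characters transitively, so the rotations $x\mapsto\zeta x$ identify all the $C_\chi$ with one another. Thus $JX$ is isogenous to $A^{q-1}$, where $A=JC_\chi$.

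At $t=1$, the curve $C_\chi$ degenerates to two rational curves meeting transversally in $q/2$ points. Hence $A$ has purely toric reduction there, and it is nondegenerate by Proposition \ref{prop:examples}\eqref{it:toric}.
\end{proof}

\begin{proposition}\label{prop:four}
Let $X$ be the hyperelliptic curve of genus four given by
\[
y^2=x(x^4-1)(x^4+tx^2+1).
\]
Then $JX$ is nondegenerate, $\nu(JX)=4$, and the Kodaira--Spencer class in the direction $\partial/\partial t$ has a single singular value, of multiplicity four. In particular, equality can hold in Theorems \ref{thm:mult} and \ref{thm:endo}.
\end{proposition}

\begin{proof}
The automorphisms $(x,y)\mapsto(-x,iy)$ and $(x,y)\mapsto(1/x,iy/x^5)$ both square to the hyperelliptic involution, which is also their commutator. Therefore $\End(JX)\otimes\RR$ contains Hamilton's quaternions as a unital subalgebra, and every module over it has real dimension divisible by four.

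The family is not isotrivial, because a cross-ratio of its branch points is nonconstant. By the Torelli theorem its period map is nonconstant, so $\theta_{\partial/\partial t}\neq0$ at the transcendental value $t$. Thus $W_s\neq 0$ for some $s>0$. This space is a module over $\End(JX)\otimes\RR$, so
\[
4\leq\nu(JX)\leq\dim_\RR W_s=\dim_\CC V_s\leq 4.
\]
Hence $\nu(JX)=4$ and $V=V_s$, and in particular $\theta_{\partial/\partial t}$ is invertible. Since $k=2$, equality holds in Theorem \ref{thm:mult}, and in Theorem \ref{thm:endo} with $A=JX$, $n=1$ and $B=0$.
\end{proof}

\end{document}
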